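\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\hc}{h^{\mathrm{conv}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Eigenvalues and convex multi-way cuts]{Eigenvalues of the Laplacian and convex multi-way cuts of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Kannan--Lov\'asz--Simonovits theorem to higher eigenvalues. Every log-concave probability measure admits $k+1$ disjoint convex sets whose boundary-to-volume ratios are at most $C\sqrt{\lambda_k\log(k+1)}$, where $\lambda_k$ is the $k$-th eigenvalue of the weighted Laplacian and $C$ is universal. The order in $k$ is optimal, even if convexity is not required. The sets lie in the cells of a partition into $k+1$ convex polyhedra, and they depend on only polynomially many linear functionals. It follows that, in every dimension, the $k$-th eigenvalue is determined up to a factor $C\log(k+1)$ by a marginal whose dimension is polynomial in $k$.
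\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenvalues of log-concave measures}
Let $\mu$ be a \emph{log-concave measure} on $\R^n$. By this we mean a probability measure with density $e^{-V}$, where $V:\R^n\to\R\cup\{+\infty\}$ is convex. These are the Euclidean weighted spaces of nonnegative Bakry--\'Emery Ricci curvature. Put
\[
\lambda_k(\mu):=\inf_U\ \sup_{0\neq u\in U}\frac{\int|\nabla u|^2d\mu}{\int u^2d\mu},
\]
where $U$ runs over the $(k+1)$-dimensional subspaces of $L^2(\mu)$ consisting of bounded Lipschitz functions. If the spectrum of the weighted Laplacian is discrete, these numbers are its eigenvalues. For the uniform measure on a convex body they are the Neumann eigenvalues. For a Borel set $A$ with open $s$-neighborhood $A_s$, put
\[
\mu^+(A):=\liminf_{s\to0}\frac{\mu(A_s)-\mu(A)}{s},\qquad h_\mu(A):=\frac{\mu^+(A)}{\mu(A)}.
\]
We call $h_\mu(A)$ the \emph{expansion} of $A$, and we use it only when $\mu(A)>0$. Throughout, $c$ and $C$ denote positive universal constants, whose values may change from line to line.

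\begin{prob}\label{prob}\upshape
Can the $k$-th eigenvalue be detected by sets of simple shape, with no loss depending on the dimension?
\end{prob}

For $k=1$, Kannan, Lov\'asz, and Simonovits \cite{kls} conjectured that half-spaces suffice. This has recently been proved by Song and Zhang \cite{sz}, by Bizeul, Klartag, and Lehec \cite{bkl}, and by Balasubramanian and Kasiviswanathan \cite{bk}. A short proof is presented by E.~Milman in \cite{em2}.

\begin{thm}[KLS theorem]\label{kls}
There is a universal constant $C_P\geq1$ such that
\[
\var_\nu(f)\leq C_P\|\cov(\nu)\|_{\mathrm{op}}\int|\nabla f|^2d\nu
\]
for every log-concave measure $\nu$ and every locally Lipschitz $f\in L^2(\nu)$.
\end{thm}

For general $k$ one asks for $k+1$ disjoint sets of small expansion. On graphs, such higher-order Cheeger inequalities are due to Lee, Oveis Gharan, and Trevisan \cite{lot} and to Louis, Raghavendra, Tetali, and Vempala \cite{lrtv}. The optimal bound $C\sqrt{\lambda_k\log(k+1)}$ for graphs was recently obtained by Li \cite{li}. Funano \cite{fu} studied the question on manifolds of nonnegative Bakry--\'Emery Ricci curvature, and his estimates were improved by Liu \cite{liu}. The sets in these works are constructed from eigenfunctions, and nothing is known about their shape. Convex sets can be obtained from Theorem \ref{kls} by cutting into parallel slabs, but this gives only the bound $Ck\sqrt{\lambda_1(\mu)}$.

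Our main result says that the optimal order is achieved by convex sets.

\begin{thm}\label{main}
Let $\mu$ be a log-concave measure on $\R^n$ and let $k\geq1$. There are disjoint open convex polyhedra $P_0,\dots,P_k$ covering $\R^n$ up to a null set, and convex sets $A_i\subseteq P_i$ of positive measure, such that
\[
\max_{0\leq i\leq k}\frac{\mu^+(A_i)}{\mu(A_i)}\leq C\sqrt{\lambda_k(\mu)\log(k+1)}.
\]
Moreover, there is a linear subspace $F$ with $\dim F\leq(k+1)^C$ such that $A_i=A_i+F^\perp$ for every $i$.
\end{thm}

For $k=1$ the theorem reduces the spectral gap to a marginal of bounded dimension. This is a form of Theorem \ref{kls}, which we use in the proof.

The logarithm cannot be improved. The standard Gaussian measure in dimension $n\geq k$ has $\lambda_k=1$. Among any $k+1$ disjoint sets, one has measure at most $1/(k+1)$, and the Gaussian isoperimetric inequality shows that its expansion is at least $c\sqrt{\log(k+1)}$.

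\subsection{Convex multi-way isoperimetric constants}

\begin{dfn}
The \emph{$k$-way isoperimetric constant} $h_k(\mu)$ is the infimum of $\max_ih_\mu(A_i)$ over all families of $k+1$ disjoint Borel sets $A_0,\dots,A_k$ of positive measure. The \emph{convex $k$-way isoperimetric constant} $\hc_k(\mu)$ is the same infimum taken over convex sets.
\end{dfn}

Funano \cite{fu} showed that $h_k$ and $\sqrt{\lambda_k}$ agree up to powers of $k$ under nonnegative curvature, and he asked for the true order of their ratio. For the convex constants we determine the order on both sides.

\begin{thm}\label{two}
For every log-concave measure $\mu$ and every $k\geq1$,
\begin{gather}
c\sqrt{\lambda_k(\mu)}\leq\hc_k(\mu)\leq C\sqrt{\lambda_k(\mu)\log(k+1)},\label{two1}\\
h_k(\mu)\leq\hc_k(\mu)\leq C\sqrt{\log(k+1)}\,h_k(\mu).\label{two2}
\end{gather}
\end{thm}

The left side of \eqref{two1} has the right order on an interval, and the right side has the right order for Gaussian measures. We have not been able to decide whether the logarithm in \eqref{two2} is needed; see Section \ref{questions}.

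\subsection{Application to marginals}
We write $P_F$ for the orthogonal projection onto a subspace $F$, and $\mu_F:=(P_F)_*\mu$. Passing to a marginal can only increase the eigenvalues. The next corollary gives a converse.

\begin{cor}\label{marg}
For every log-concave measure $\mu$ and every $k\geq1$ there is a subspace $F$ with $\dim F\leq(k+1)^C$ such that
\[
\lambda_k(\mu)\leq\lambda_k(\mu_F)\leq C\log(k+1)\,\lambda_k(\mu).
\]
\end{cor}

\subsection{Organization of the paper}
Section 2 recalls the facts we need on log-concave measures and transportation. In Section 3 we introduce soft partitions and prove Theorem \ref{main}. Theorem \ref{two} and Corollary \ref{marg} are derived in Section 4. Section 5 lists what remains open.

\section{Preliminaries}

\subsection{Log-concave measures}
By Pr\'ekopa's theorem, log-concavity is preserved by taking marginals and convolutions. It is also preserved by restriction to convex sets and by multiplication with log-concave functions. We use the following further facts.

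\begin{enumerate}
\item[(P1)] A log-concave random variable $Y$ of variance $\sigma^2$ has density at most $1/\sigma$, and $\mathbb P(|Y-\mathbb EY|\geq u\sigma)\leq e^{1-u}$ for $u>0$ (\cite[Section 5]{lv}).
\item[(P2)] A log-concave probability density on $\R^d$ with covariance matrix $\Sigma$ is at most $C^d(\det\Sigma)^{-1/2}$ (the slicing theorem of Klartag and Lehec \cite{kl}).
\item[(P3)] An integrable log-concave function on $\R^d$ is at least $e^{-d}$ times its supremum at its barycenter (Fradelizi \cite{fr}).
\end{enumerate}

The \emph{rank} of a function $g$ on $\R^n$ is the least dimension of a subspace $F$ with $g=g\circ P_F$. The rank of a set is that of its indicator function. Rank is subadditive under products and intersections. We denote by $\mathcal F(L,D)$ the class of positive log-concave functions $g$ of rank at most $D$ such that $\log g$ is $L$-Lipschitz. If $g$ is $\mu$-integrable, then $g\cdot\mu$ denotes the probability measure proportional to $g\,d\mu$.

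\subsection{Expansion of convex sets}
If $A$ is convex and $\mu(A)>0$, then $s\mapsto\log\mu(A_s)$ is concave and tends to $\log\mu(A)$ as $s\to0$. Hence, for $s>0$,
\begin{equation}\label{conc}
\mu(A_s)\leq e^{sh_\mu(A)}\mu(A),\qquad h_\mu(A_s)\leq\frac1s\log\frac1{\mu(A)}.
\end{equation}

\begin{lem}\label{level}
Let $g\in\mathcal F(L,D)$ be $\mu$-integrable, and let $B$ be a convex set of positive measure. Then for some $u>0$ the convex set $B^u:=B\cap\{g>u\}$ has positive measure and $h_\mu(B^u)\leq h_{g\cdot\mu}(B)+L$.
\end{lem}

\begin{proof}
Put $h:=h_{g\cdot\mu}(B)$. We have $\int_0^\infty\mu(B^u)du=\int_Bg\,d\mu$. Since $(B^u)_s\subseteq B_s\cap\{g>ue^{-Ls}\}$, inequality \eqref{conc} gives
\[
\int_0^\infty\mu((B^u)_s)\,du\leq e^{Ls}\int_{B_s}g\,d\mu\leq e^{(L+h)s}\int_Bg\,d\mu.
\]
By Fatou's lemma, $\int_0^\infty\mu^+(B^u)du\leq(L+h)\int_0^\infty\mu(B^u)du$, and the lemma follows.
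\end{proof}

Below, a half-space is also regarded as a slab.

\begin{lem}\label{split}
Let $A$ be convex with $0<\mu(A)\leq1/2$, and let $m\geq2$. There are disjoint parallel open slabs $S_1,\dots,S_m$, covering $\R^n$ up to a null set, such that $\mu(A\cap S_i)=\mu(A)/m$ and $h_\mu(A\cap S_i)\leq Cm\,h_\mu(A)$.
\end{lem}

\begin{proof}
Put $h:=h_\mu(A)$. Choose $s<s'$ with $\mu(A_s)=\frac43\mu(A)$ and $\mu(A_{s'})=\frac53\mu(A)$. By \eqref{conc}, $s\geq c/h$. Under $\nu:=\mu(\,\cdot\mid A_{s'})$, the distance to $A$ vanishes with probability $3/5$ and is at least $s$ with probability $1/5$. By Theorem \ref{kls}, $\nu$ has variance at least $c/h^2$ in some unit direction $\theta$.

By (P1), the density of $\ip\theta x$ under $\mu(\,\cdot\mid A)\leq\frac53\nu$ is at most $Ch$. Take slabs orthogonal to $\theta$ which divide the mass of $A$ equally. Then $\mu^+(A\cap S_i)\leq\mu^+(A)+Ch\,\mu(A)$, as required.
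\end{proof}

\subsection{Entropy and transportation}
We write $\ent_\mu(\pi)$ for the relative entropy of $\pi$ with respect to $\mu$, and $W_2$ for the $L^2$-Wasserstein distance. We need the HWI inequality of Otto and Villani \cite{ov}; for general log-concave measures see \cite[Sections 9.4 and 10.4]{ags}. It states that if $\pi=f^2\mu$ is a probability measure with $f$ Lipschitz and compactly supported, and $\pi'$ is a probability measure with finite second moment, then
\begin{equation}\label{hwi}
\ent_\mu(\pi)-\ent_\mu(\pi')\leq2\|\nabla f\|_{L^2(\mu)}W_2(\pi,\pi').
\end{equation}

Estimates like the following one appear in \cite{cg}. We give a matching argument in the spirit of Gromov's use of Strassen's theorem, which is also employed in \cite{fu}.

\begin{lem}\label{couple}
Let $\nu$ be a log-concave measure with covariance matrix $\Sigma$, and let $\Gamma\geq1$. Any two probability measures $\pi,\pi'\leq e^\Gamma\nu$ have a coupling $\gamma$ with $\int|\Sigma^{-1/2}(x-y)|^2d\gamma\leq C\Gamma^2$.
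\end{lem}

\begin{proof}
We may assume that $\Sigma$ is the identity. By Theorem \ref{kls} and the concentration inequality of Gromov and V.~Milman \cite{gm}, two sets of $\nu$-measure at least $\kappa$ are at distance at most $C'\log(2/\kappa)$, with $C'$ universal. Put $r_j:=2C'(\Gamma+j)$.

For $j=1,2,\dots$, match as much as possible of the still unmatched parts of $\pi$ and $\pi'$ by a plan supported in $\{|x-y|\leq r_j\}$. A plan of maximal mass exists by weak compactness. Suppose that a mass $m_j>0$ is left on each side. By maximality the supports of the two remainders are at distance at least $r_j$, and each has $\nu$-measure at least $m_je^{-\Gamma}$. Hence $m_j\leq e^{-j}$. The sum of all the plans is thus a coupling, of cost at most $\sum_je^{1-j}r_j^2\leq C\Gamma^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first set up partitions of unity which can be converted into partitions by convex sets.

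\begin{dfn}
A \emph{gate} is a finite family $(l_i)$ of affine functions on $\R^n$. Its \emph{size} is the number of its members, and its \emph{slope} is $\max_{i,j}|\nabla l_i-\nabla l_j|$. Its \emph{weights} are the functions $\psi_i:=e^{l_i}/\sum_je^{l_j}$, and its \emph{cells} are the sets $\{l_i>l_j\text{ for all }j\neq i\}$.

A \emph{tree of gates} is a finite rooted tree in which every inner vertex carries a gate indexed by its children. The weight $\psi_z$ of a vertex $z$ is the product of the weights along the path from the root to $z$, and the cell of $z$ is the intersection of the cells along that path. The tree is of \emph{type $(L,D)$} if along every path the slopes add up to at most $L$ and the sizes add up to at most $D$. A family of sets is \emph{separated} if its members lie in the cells of distinct leaves of some tree of gates.
\end{dfn}

The weights of the leaves add up to $1$. In a tree of type $(L,D)$ all weights belong to $\mathcal F(L,D)$. Partitions into parallel slabs and Voronoi partitions are given by single gates.

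The next lemma uses the well-known device of rounding by exponential clocks; see for instance \cite{mpx}.

\begin{lem}\label{round}
Take a tree of gates of type $(L,D)$ with $L>0$. For each leaf $z$, take a $\mu$-integrable function $g_z\in\mathcal F(L,D)$ and put $\omega_z:=\int\psi_z\,d(g_z\cdot\mu)$. Then there is a separated family of at least $\frac12\sum_z\omega_z$ convex sets, each of expansion at most $3L$ and rank at most $2D$.
\end{lem}

\begin{proof}
Add to every affine function in the tree an independent random constant with distribution function $\exp(-e^{-x})$. Let $P_z$ be the resulting random cell of the leaf $z$.

For a single gate and a fixed point $x$, the perturbed value $l_i(x)$ is the largest with probability $\psi_i(x)$. If $l_i$ is increased by $s\geq0$, this probability is at most $e^s\psi_i(x)$. Different gates are independent, so
\[
\mathbb P(x\in P_z)=\psi_z(x),\qquad\mathbb P\big(x\in(P_z)_s\big)\leq e^{Ls}\psi_z(x).
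\]
Put $\nu_z:=g_z\cdot\mu$. Then $\mathbb E\nu_z(P_z)=\omega_z$, and $\mathbb E\nu_z^+(P_z)\leq L\omega_z$ by Fatou's lemma.

Let $G_z$ be the event that $\nu_z(P_z)>0$ and $h_{\nu_z}(P_z)\leq2L$. Outside $G_z$ we have $\nu_z(P_z)\leq\nu_z^+(P_z)/2L$. Hence
\[
\mathbb P(G_z)\geq\mathbb E[1_{G_z}\nu_z(P_z)]\geq\omega_z/2.
\]
So there is an outcome in which at least $\frac12\sum_z\omega_z$ of the events $G_z$ occur. Apply Lemma \ref{level} to the corresponding cells.
\end{proof}

We now construct gates whose weights make a measure narrower. The construction is a greedy form of maximum likelihood estimation for Gaussian mixtures, and it exploits the optimality conditions studied by Lindsay \cite{lin}. The related rate--distortion problem has recently been applied to log-concave measures by Zhang \cite{zh}.

Fix $q\geq4$. We say that $\nu$ is \emph{$\delta$-narrow} if there is a point $o$ such that $\nu(\ip\theta{x-o}\geq\delta)\leq e^{-q}$ for every unit vector $\theta$.

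\begin{lem}\label{gate}
Let $\nu$ be a $\delta$-narrow log-concave measure. There is a gate of slope at most $416q/\delta$ and size at most $e^{C_1q}$, where $C_1$ is universal, with the following property. If one of its weights $\psi$ satisfies
\begin{equation}\label{reg}
\int\psi^2d\nu\leq e^{2q}\Big(\int\psi\,d\nu\Big)^2,
\end{equation}
then $\psi\cdot\nu$ is $(\delta/2)$-narrow and $\|\cov(\psi\cdot\nu)\|_{\mathrm{op}}\leq4\delta^2/q$.
\end{lem}

\begin{proof}
We may assume that $o=0$. For a unit vector $\theta$, the function $T(y):=\nu(\ip\theta x\geq y)$ is log-concave, with $T(-\delta)\geq1/2$ and $T(\delta)\leq e^{-q}$. Therefore
\begin{equation}\label{tail}
T(y)\leq(2e^{-q})^{(y+\delta)/2\delta}\leq e^{-qy/4\delta}\qquad(y\geq\delta).
\end{equation}
Put
\[
t:=16q/\delta^2,\qquad\eta:=e^{-6q},\qquad l_a(x):=t\ip ax-t|a|^2/2,
\]
and let $B$ be the closed ball of radius $13\delta$ around $0$. For a finite set $S\subseteq B$ containing $0$, define
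\[
\Phi(S):=\max_m\int\log\Big(\sum_{a\in S}m_ae^{l_a}\Big)d\nu,
\]
where $m$ runs over the probability vectors on $S$. By \eqref{tail} and a union bound,
\[
\Phi(S)\leq t\int\max_{a\in S}\ip ax\,d\nu\leq C(q+\log|S|).
\]
Start from $S=\{0\}$, where $\Phi=0$. As long as possible, add a point of $B$ which increases $\Phi$ by more than $\eta$. The last estimate shows that this process stops with $|S|\leq e^{C_1q}$.

Let $m$ be optimal for the final $S$. Our gate consists of the functions $l_a+\log m_a$ with $m_a>0$. Its slope is at most $26t\delta=416q/\delta$. For $b\in B$ put $Y_b:=e^{l_b}/\sum_am_ae^{l_a}$. The weights of the gate are the functions $m_aY_a$.

Optimality of $m$ gives $\int Y_a\,d\nu=1$ whenever $m_a>0$. The stopping rule gives $\int\log(1-\eta+\eta Y_b)d\nu\leq\eta$ for every $b\in B$. Since $\log(1-\eta+\eta Y)\geq-2\eta+\frac12\min\{\eta Y,1\}$ for $Y\geq0$, we obtain
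\begin{equation}\label{kkt}
\int\min\{Y_b,e^{6q}\}\,d\nu\leq6\qquad(b\in B).
\end{equation}

Suppose that $m_aY_a$ satisfies \eqref{reg}, and put $\nu_a:=Y_a\nu$. Then $\int Y_a^2d\nu\leq e^{2q}$, so $\nu_a(Y_a>e^{4q})\leq e^{-2q}$. Let $\theta$ be a unit vector, let $0<y\leq\delta/2$, and assume that $b:=a+y\theta\in B$. On the half-space $\{\ip\theta{x-a}\geq y\}$ we have $Y_b\geq e^{ty^2/2}Y_a$. Also $ty^2/2\leq2q$. Restricting the integral in \eqref{kkt} to the part of this half-space where $Y_a\leq e^{4q}$, we get
\begin{equation}\label{sub}
\nu_a\big(\ip\theta{x-a}\geq y\big)\leq6e^{-ty^2/2}+e^{-2q}.
\end{equation}

If $a\neq0$, we may take $\theta=-a/|a|$ and $y=\delta/2$ here. Thus the half-space $\{\ip{a/|a|}x>|a|-\delta/2\}$ has $\nu_a$-measure at least $1/2$. By the Cauchy--Schwarz inequality its $\nu$-measure is at least $e^{-2q}/4$. Now \eqref{tail} forces $|a|\leq12.5\,\delta$. Hence \eqref{sub} holds for all $\theta$ and all $0<y\leq\delta/2$.

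The choice $y=\delta/2$ shows that $\nu_a$ is $(\delta/2)$-narrow. The choice $y=3/\sqrt t$ shows that every one-dimensional marginal of $\nu_a$ gives mass at least $0.86$ to an interval of length $6/\sqrt t$. By (P1) its variance is at most $49/t\leq4\delta^2/q$.
\end{proof}

The core of the paper is the following statement.

\begin{thm}\label{key}
There is a universal constant $c_0>0$ with the following property. If $\mu$ is log-concave, $k\geq1$, and $\lambda_{3k}(\mu)<c_0$, then there is a separated family of $k+1$ convex sets, each of expansion at most $C\sqrt{\log(k+1)}$ and rank at most $(k+1)^C$.
\end{thm}

Let us outline the argument. Suppose that there is no such family. By Lemma \ref{round}, the sum $\sum_z\omega_z$ is then at most $2k$ for every tree of small slope. This allows us to iterate Lemma \ref{gate} until almost all of $\mu$ is divided into log-concave pieces of bounded covariance. The slopes of the successive gates form a geometric series whose sum has order $\sqrt{\log(k+1)}$.

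By Theorem \ref{kls}, a function of small energy is nearly constant on each piece. So the number of small eigenvalues should be controlled by the trace of the operator which averages over the pieces, and this trace is $\sum_z\omega_z$. This is a soft form of the classical estimate of Neumann eigenvalues by convex partitions, for which see \cite{fu2}.

The difficulty is that eigenfunctions may live far out in the tails of $\mu$, where the pieces are not controlled. We therefore divide not only $\mu$ but also its exponential tilts, which have been a standard tool since \cite{kla}. We show that at most $k$ tilts suffice to capture most of the mass of every function of small energy.

\begin{proof}[Proof of Theorem \ref{key}]
Put
\begin{gather*}
\e:=(10C_P)^{-1/2},\qquad p:=\log(k+1),\qquad q:=Qp,\\
L:=2000\sqrt q,\qquad D:=e^{(C_1+2)q}.
\end{gather*}
Here $Q\geq10$ is a universal constant which will be chosen last. No other constant in this proof depends on $Q$. We assume, for a contradiction, that
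\begin{enumerate}
\item[($*$)] there is no separated family of $k+1$ convex sets of expansion at most $3L$ and rank at most $2D$.
\end{enumerate}
By Lemma \ref{round}, every tree of type $(L,D)$ and every choice of $\mu$-integrable functions $g_z\in\mathcal F(L,D)$ satisfy
\begin{equation}\label{trace}
\sum_z\int\psi_z\,d(g_z\cdot\mu)\leq2k.
\end{equation}

Put $\Lambda(w):=\log\int e^{\ip wx}d\mu$. When this is finite, put
\[
\ell_w(x):=\ip wx-\Lambda(w),\qquad e_w:=e^{\ell_w},\qquad\mu_w:=e_w\mu.
\]
Let $a_w$ and $\Sigma_w$ be the barycenter and the covariance matrix of $\mu_w$.

\begin{claim}\label{c1}
$\Lambda$ is finite in a neighborhood of $\{|w|\leq\e\}$, and $\|\Sigma_w\|_{\mathrm{op}}\leq4(k+1)^2$ for $|w|\leq\e$.
\end{claim}

\begin{proof}
Let $|w|\leq\e$ and $\Lambda(w)<\infty$. Suppose that $\mu_w$ has variance greater than $4(k+1)^2$ in some direction. By (P1), the $k+1$ slabs of equal $\mu_w$-measure orthogonal to that direction have $\mu_w$-expansion at most $1$. Lemma \ref{level} with $g=e_w$ then contradicts ($*$).

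Hence the covariance bound holds at $w$. By (P1), $\Lambda$ is finite within distance $1/(4k+4)$ of $w$. Starting at $w=0$ and repeating this step proves the claim.
\end{proof}

In particular $\Lambda$ is smooth near the ball $\{|w|\leq\e\}$, and $\nabla\Lambda(w)=a_w$.

\begin{claim}\label{c2}
For $|w|\leq\e$ there is a tree $T_w$ of type $(L-2,D-k)$, whose leaves are labelled good or bad, such that $\|\cov(\psi_z\cdot\mu_w)\|_{\mathrm{op}}\leq1$ for every good leaf $z$, and
\[
\sum_{z\ \mathrm{bad}}\int\psi_z\,d\mu_w\leq e^{-q/2}.
\]
\end{claim}

\begin{proof}
Put $\delta_j:=2^{j-1}\sqrt q$ and $J:=\lceil q\rceil$. By Claim \ref{c1} and (P1), $\mu_w$ is $\delta_J$-narrow. We give the root the level $J$.

Let $v$ be a vertex of level $j\geq0$ such that $\nu:=\psi_v\cdot\mu_w$ is $\delta_j$-narrow. Attach to $v$ the gate of Lemma \ref{gate}. Children violating \eqref{reg} become bad leaves. If $j\geq1$, the other children receive the level $j-1$, and their measures are $\delta_{j-1}$-narrow. If $j=0$, they become good leaves, and their covariance is at most $4\delta_0^2/q=1$.

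Along any path the slopes add up to at most $1664\sqrt q$, and the sizes add up to at most $(q+2)e^{C_1q}$. So the tree has the stated type.

Let $(\psi_i)$ be the weights of the gate at $v$. Apply \eqref{trace} to this single gate with $g_i:=e_w\psi_v\psi_i$. This gives
\[
\sum_i\frac{\int\psi_i^2d\nu}{\int\psi_i\,d\nu}\leq2k\leq e^q.
\]
Hence the children violating \eqref{reg} carry at most the fraction $e^{-q}$ of the mass of $v$. Summing over the levels, the bad leaves have total mass at most $(q+2)e^{-q}\leq e^{-q/2}$.
\end{proof}

\begin{claim}\label{c3}
There are universal constants $C_0,C_2\geq1$ for which the following holds whenever $|w|\leq\e$. Let $\sigma_1^2,\dots,\sigma_d^2$ be the eigenvalues of $\Sigma_w$ exceeding $4C_0^2$, and let $E_w$ be the span of the corresponding eigenvectors. Then
\begin{equation}\label{det}
d\leq\log_2(16k),\qquad\sigma_1\cdots\sigma_d\leq e^{Cp}.
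\end{equation}
Moreover, put $\Delta:=C_2p$. Then for every set $\Theta$ of at most $(k+1)^{14}$ unit vectors,
\begin{equation}\label{atom}
\mu_w\big(|\ip\theta{x-a_w}|\leq\Delta\text{ for all }\theta\in\Theta\big)\geq e^{-\Delta}.
\end{equation}
\end{claim}

\begin{proof}
Apply \eqref{trace} to $T_w$ with $g_z:=e_w\psi_z$. The good leaves carry more than half of the mass. So there is a good leaf $z$ such that the density of $\psi_z\cdot\mu_w$ with respect to $\mu_w$ has squared $L^2(\mu_w)$-norm at most $4k$.

Let $E$ be spanned by $d$ orthonormal eigenvectors of $\Sigma_w$, with eigenvalues $\sigma_i^2$. For $y\in E$ put
\[
G(y):=\mu_w\big(|P_Ex-y|\leq\sqrt{2d}\big).
\]
By Chebyshev's inequality, the $E$-marginal of $\psi_z\cdot\mu_w$ gives mass at least $1/2$ to a ball of radius $\sqrt{2d}$. By the Cauchy--Schwarz inequality, $\sup G\geq1/(16k)$.

Such a ball has volume at most $C^d$. Hence (P2) gives $\sup G\leq C_0^d/(\sigma_1\cdots\sigma_d)$ with a universal $C_0\geq1$. Taking $E=E_w$, we get $2^d\leq\prod_i(\sigma_i/C_0)\leq16k$, and \eqref{det} follows.

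For $d\geq1$, the function $G$ is log-concave with barycenter $P_Ea_w$. By (P3), $G(P_Ea_w)\geq e^{-d}/(16k)$; this is trivial for $d=0$. For a unit vector $\theta$, the variable $\ip{P_{E^\perp}\theta}{x-a_w}$ has variance at most $4C_0^2$. By (P1),
\[
\mu_w\big(|\ip\theta{x-a_w}|\leq\sqrt{2d}+u\text{ for all }\theta\in\Theta\big)\geq\frac{e^{-d}}{16k}-(k+1)^{14}e^{1-u/2C_0}.
\]
Taking $u$ to be a large multiple of $p$ proves \eqref{atom}.
\end{proof}

\begin{claim}\label{c4}
There is a set $\mathcal W\subseteq\{|w|\leq\e\}$ with at most $k$ elements such that every $a_w$ with $|w|\leq\e$ is within distance $4\Delta$ of some $a_{w'}$ with $w'\in\mathcal W$.
\end{claim}

\begin{proof}
It suffices to exclude $k+1$ tilts $w_0,\dots,w_k$ whose barycenters $a_0,\dots,a_k$ are at mutual distances at least $4\Delta$. Given such tilts, put $\theta_{ij}:=(a_j-a_i)/|a_j-a_i|$ and
\[
B^i:=\{x:|\ip{\theta_{ij}}{x-a_i}|\leq\Delta\text{ for all }j\neq i\}.
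\]
The neighborhood $(B^i)_\Delta$ lies in the open Voronoi cell of $a_i$ and has rank at most $k$. By \eqref{atom} and \eqref{conc}, its $\mu_{w_i}$-expansion is at most $1$. Lemma \ref{level} now contradicts ($*$).
\end{proof}

Put $M:=\max_{w\in\mathcal W}e_w$. The next claim controls the tails.

\begin{claim}\label{c5}
There are universal constants $c_1,C_3>0$ with the following property. Put $\Gamma_0:=C_3p$. If $u\geq0$ is Lipschitz and compactly supported, with $\int u^2d\mu=1$ and $\int|\nabla u|^2d\mu\leq c_1$, then
\[
\int_{\{u^2>e^{2\Gamma_0}M\}}u^2d\mu\leq\frac1{10}.
\]
\end{claim}

\begin{proof}
Suppose that the conclusion fails. We take $C_3$ large enough for all the inequalities below. Norms are those of $L^2(\mu)$.

\emph{Step 1: restriction to one range of densities.} Put $H:=\log(u^2/M)$ and $\Gamma_j:=2^j\Gamma_0$. Let $\chi:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[2,4]$, and equal to $0$ outside $(1,8)$. For $j\geq0$ put $u_j:=u\,\chi(H/\Gamma_j)$.

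At most three of the $u_j$ are nonzero at any point, and $|\nabla u_j|\leq2|\nabla u|+u/\Gamma_0$. Hence
\[
\sum_j\|u_j\|^2\geq\frac1{10},\qquad\sum_j\|\nabla u_j\|^2\leq C(c_1+\Gamma_0^{-2}).
\]
The indices with $\|u_j\|^2<2^{-j}/40$ contribute at most $1/20$ to the first sum. So we can choose $j$ with $\|u_j\|^2\geq2^{-j}/40\geq e^{-\Gamma_j}$ such that $v:=u_j/\|u_j\|$ satisfies $\|\nabla v\|^2\leq C(c_1+\Gamma_0^{-2})$.

Write $\Gamma:=\Gamma_j$. Then
\begin{equation}\label{rare}
v^2\leq e^{9\Gamma}M,\qquad\mu_w(v\neq0)\leq\int_{\{H>\Gamma\}}M\,d\mu\leq e^{-\Gamma}\quad(w\in\mathcal W).
\end{equation}

\emph{Step 2: localization in the long directions.} Fix $w\in\mathcal W$ and let $d:=\dim E_w$. The unit sphere of $E_w$ has a $\frac12$-net of at most $5^d$ points. By (P1),
\[
\mu_w\big(|\Sigma_w^{-1/2}P_{E_w}(x-a_w)|>30\Gamma\big)\leq5^de^{1-15\Gamma}\leq e^{-11\Gamma}.
\]
The ellipsoid in $E_w$ with semiaxes $30\Gamma\sigma_i$ can be covered by at most $\prod_i(90\sigma_i)$ balls of radius $\Gamma$. By \eqref{det} this number is at most $e^{Cp}$.

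On $\{e_w=M\}$ we have $v^2\mu\leq e^{9\Gamma}\mu_w$, and $ke^{-2\Gamma}\leq1/2$. Therefore at least half of the mass of $v^2\mu$ lies in a union of $N\leq e^{Cp}$ nonempty sets $S_i$ of the form
\[
\{e_w=M\}\cap\{|P_{E_w}x-y|\leq\Gamma\},\qquad w\in\mathcal W,\ y\in E_w.
\]
Put $\kappa:=\log(4N)/\Gamma$ and
\[
f_i:=\Big(e^{-\kappa\,\mathrm{dist}(\cdot,S_i)}-\frac1{4N}\Big)_+,\qquad\chi_i:=f_i\Big(1+\sum_mf_m^2\Big)^{-1/2}.
\]
The function $\chi_i$ vanishes outside $(S_i)_\Gamma$. We have $\sum_i|\nabla f_i|^2\leq2\kappa^2(1+\sum_if_i^2)$, and hence $\sum_i|\nabla\chi_i|^2\leq2\kappa^2$. Moreover $\sum_i\chi_i^2\leq1$ everywhere, and $\sum_i\chi_i^2\geq9/25$ on $\bigcup_iS_i$. Thus
\[
\sum_i\|\chi_iv\|^2\geq\frac16,\qquad\sum_i\|\nabla(\chi_iv)\|^2\leq2\|\nabla v\|^2+4\kappa^2.
\]
As in Step 1, we can choose $i$ with $\|\chi_iv\|^2\geq1/(12N)$ such that $f:=\chi_iv/\|\chi_iv\|$ satisfies
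\begin{equation}\label{small}
\|\nabla f\|^2\leq C(c_1+C_3^{-2}).
\end{equation}

Let $w$ be the tilt belonging to $S_i$. Put $\pi:=f^2\mu$, and let $b$ be its barycenter. On $(S_i)_\Gamma$ we have $M\leq e^{2\Gamma}e_w$. Using \eqref{rare} and Jensen's inequality, we obtain
\begin{equation}\label{pi}
\begin{gathered}
\pi\leq e^{12\Gamma}\mu_w,\qquad|P_{E_w}(x-b)|\leq4\Gamma\quad\pi\text{-a.e.},\\
\ent_{\mu_{w''}}(\pi)\geq\Gamma\quad\text{for all }w''\in\mathcal W.
\end{gathered}
\end{equation}

\emph{Step 3: comparison with a piece of a tilt.} Let $w'$ maximize the concave function $\xi\mapsto\ell_\xi(b)$ on $\{|\xi|\leq\e\}$. Put
\[
a:=a_{w'},\qquad r:=|b-a|,\qquad\mathcal V:=\ell_{w'}(a).
\]
The first-order condition reads
\begin{equation}\label{foc}
\ip{w'}{b-a}=\e r.
\end{equation}
For $|\xi|\leq\e$ we have $\ent_\mu(\pi)=\ent_{\mu_\xi}(\pi)+\ell_\xi(b)$. The choice $\xi=w'$ gives
\[
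\ent_\mu(\pi)\geq\ell_{w'}(b)=\mathcal V+\e r.
\]
Next choose $w''\in\mathcal W$ with $|a_{w''}-a|\leq4\Delta$. Convexity of $\Lambda$ gives $\ell_{w''}(a_{w''})\geq\ell_{w'}(a_{w''})$. Hence $\ell_{w''}(b)\geq\mathcal V-\e r-8\Delta$, and by \eqref{pi},
\[
\ent_\mu(\pi)\geq\Gamma+\mathcal V-\e r-8\Delta.
\]
Averaging the two lower bounds with weights $2/3$ and $1/3$ yields
\begin{equation}\label{lower}
\ent_\mu(\pi)\geq\mathcal V+(\Gamma+\e r)/3-3\Delta.
\end{equation}

Let $F$ be the span of $E_w$, $w$, and $w'$. By \eqref{det}, its unit sphere has a $\frac12$-net of at most $(64k)^{\log_25}\leq(k+1)^{14}$ points. So \eqref{atom} shows that
\[
B:=\{y:|P_F(y-a)|\leq2\Delta\}
\]
has $\mu_{w'}(B)\geq e^{-\Delta}$. Put $\pi':=\mu_{w'}(\,\cdot\mid B)$. Since $w'\in F$,
\begin{equation}\label{upper}
\ent_\mu(\pi')\leq\mathcal V+3\Delta.
\end{equation}
By \eqref{foc} we have $\ip{w'-w}{b-a}\geq0$. Therefore
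\[
\ell_{w'}(a)-\ell_w(a)\leq\ell_{w'}(b)-\ell_w(b)\leq\ent_\mu(\pi)-\ell_w(b)=\ent_{\mu_w}(\pi)\leq12\Gamma.
\]
Since $w,w'\in F$, it follows that $\pi'\leq e^{12\Gamma+5\Delta}\mu_w\leq e^{13\Gamma}\mu_w$.

Couple $\pi$ and $\pi'$ by Lemma \ref{couple}, applied to $\nu=\mu_w$. On $E_w^\perp$ we have $\Sigma_w\leq4C_0^2$, so the component of $x-y$ in $E_w^\perp$ has $L^2$-norm at most $C\Gamma$. The component in $E_w$ has length at most $4\Gamma+r+2\Delta$, by \eqref{pi} and the definition of $B$. Hence $W_2(\pi,\pi')\leq r+C\Gamma$.

We may assume that $\Gamma_0\geq36\Delta$. Then \eqref{hwi}, \eqref{lower}, and \eqref{upper} give
\[
(\Gamma+\e r)/6\leq2\|\nabla f\|(r+C\Gamma).
\]
So $\|\nabla f\|$ is bounded below by a positive universal constant. This contradicts \eqref{small} if $c_1$ is small and $C_3$ is large.
\end{proof}

We can now count the eigenvalues. Put $c_0:=\min\{c_1,1/(40C_P)\}$. Choose $Q$ so large that $ke^{2\Gamma_0-q/2}\leq1/10$ for all $k\geq1$.

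Since $\lambda_{3k}(\mu)<c_0$, a cutoff argument gives compactly supported Lipschitz functions $u_0,\dots,u_{3k}$ which are orthonormal in $L^2(\mu)$ and satisfy $\int|\nabla u_j|^2d\mu\leq c_0$. Put
\[
N:=3k+1,\qquad\rho:=\sum_ju_j^2,\qquad Z:=\sum_{w\in\mathcal W}e_w,\qquad v_j:=u_j/\sqrt Z.
\]
Form a tree whose root carries the gate $(\ell_w)_{w\in\mathcal W}$, with $T_w$ attached to the child $w$. This tree is of type $(L,D)$. Its leaves are the pairs $(w,z)$ with $z$ a leaf of $T_w$, and their weights are $\psi_ze_w/Z$. Since $\sum_{w,z}\psi_ze_w=Z$,
\begin{equation}\label{total}
N=\sum_{w,z}\sum_j\int v_j^2\psi_z\,d\mu_w.
\end{equation}

Consider first the bad leaves. Claim \ref{c5} applies to $u=\sqrt{\rho/N}$. So the region $\{\rho>Ne^{2\Gamma_0}M\}$ contributes at most $N/10$ to \eqref{total}. Outside this region $\sum_jv_j^2\leq Ne^{2\Gamma_0}$. By Claim \ref{c2}, the bad leaves contribute there at most $Ne^{2\Gamma_0}ke^{-q/2}\leq N/10$.

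For a good leaf, Theorem \ref{kls} gives
\[
\int v_j^2\psi_z\,d\mu_w\leq\frac{\big(\int v_j\psi_z\,d\mu_w\big)^2}{\int\psi_z\,d\mu_w}+C_P\int|\nabla v_j|^2\psi_z\,d\mu_w.
\]
We have $|\nabla v_j|^2Z\leq2|\nabla u_j|^2+\e^2u_j^2/2$. Hence the gradient terms, summed over $j$ and over all leaves, amount to at most $C_PN(2c_0+\e^2/2)\leq N/10$. Bessel's inequality in $L^2(\mu)$ gives
\[
\sum_j\Big(\int v_j\psi_z\,d\mu_w\Big)^2\leq\int\frac{\psi_ze_w}Z\,\psi_z\,d\mu_w.
\]
Inserting these estimates in \eqref{total}, we arrive at
\[
\frac7{10}(3k+1)\leq\sum_{w,z}\int\frac{\psi_ze_w}Z\,d\big((\psi_ze_w)\cdot\mu\big).
\]
By \eqref{trace} the right-hand side is at most $2k$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{kls}, $\mu$ has variance at least $c/\lambda_1(\mu)$ in some direction. For $k\leq2$, take $A_i=P_i$ to be $k+1$ slabs of equal measure orthogonal to that direction, and use (P1).

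Let $k\geq3$ and $m:=\lfloor k/3\rfloor$. Apply Theorem \ref{key}, with $m$ in place of $k$, to a dilate of $\mu$ whose $k$-th eigenvalue is $c_0/2$. Scaling back, we get a separated family of $m+1$ convex sets of expansion at most $C\sqrt{\lambda_k(\mu)\log(k+1)}$ and rank at most $(k+1)^C$.

At least $m$ of these sets have measure at most $1/2$. Divide each of them into six parts by Lemma \ref{split}. This amounts to attaching one more gate to its leaf, so the new family is again separated. It has at least $6m\geq k+1$ members. Keep $k+1$ of them and call them $A_0,\dots,A_k$. Their ranks add up to at most $(k+1)^C$, which gives the subspace $F$.

Finally, delete from the tree every branch which leads to none of the $A_i$, together with its affine function. This can only enlarge the remaining cells. The affine functions left in each gate are distinct, because their cells are nonempty. Hence the cells of the $k+1$ remaining leaves cover $\R^n$ up to a null set, and we take them as $P_0,\dots,P_k$.
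\end{proof}

\section{Proofs of Theorem \ref{two} and Corollary \ref{marg}}

Among $k+1$ disjoint sets, at least $k$ have measure at most $1/2$. So Lemma \ref{split} gives
\begin{equation}\label{doubling}
\hc_{mk-1}(\mu)\leq Cm\,\hc_k(\mu)\qquad(m\geq2,\ k\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{two}]
The upper bound in \eqref{two1} is contained in Theorem \ref{main}. For the lower bound, use \eqref{doubling} to find $N:=8k$ disjoint convex sets $A^i$ of expansion at most $h:=C\hc_k(\mu)$. Put
\[
\phi_i:=\frac{1_{A^i}}{\sqrt{\mu(A^i)}},\qquad f_i:=\frac{(1-10h\,\mathrm{dist}(\cdot,A^i))_+}{\sqrt{\mu(A^i)}}.
\]
The $\phi_i$ are orthonormal in $L^2(\mu)$. By \eqref{conc}, $\|f_i-\phi_i\|^2\leq1/9$ and $\|\nabla f_i\|^2\leq12h^2$.

Consider the two quadratic forms $\|\sum_i\alpha_i(f_i-\phi_i)\|^2$ and $\|\sum_i\alpha_i\nabla f_i\|^2$ on $\R^N$. Their traces are at most $N/9$ and $12h^2N$. Hence they are bounded by $|\alpha|^2/4$ and $48h^2|\alpha|^2$ on a common subspace of dimension at least $N(1-\frac49-\frac14)\geq k+1$. On this subspace $\|\sum_i\alpha_if_i\|\geq|\alpha|/2$. Therefore $\lambda_k(\mu)\leq192h^2$.

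The first inequality in \eqref{two2} is immediate. For the second, let $A^0,\dots,A^k$ be disjoint Borel sets of expansion at most $h$, and define $\phi_i$ as above. Let $(P_t)$ be the heat semigroup of $\mu$. We use Ledoux's inequality
\[
\|1_A-P_t1_A\|_{L^1(\mu)}\leq\sqrt{2t}\,\mu^+(A),
\]
see \cite{led}, and \cite{dm} for the nonsmooth case. For $t:=1/(50h^2)$ it gives $\ip{\phi_i}{P_t\phi_i}\geq9/10$.

Let $\Pi$ be the spectral projection of the weighted Laplacian onto $[0,1/t]$. Then $\|\Pi\phi_i\|^2\geq9/10-1/e>1/2$, so the rank of $\Pi$ exceeds $(k+1)/2$. Hence $\lambda_m(\mu)\leq50h^2$ for $m:=\lfloor(k+1)/2\rfloor$. Since $k\leq3m-1$, inequalities \eqref{doubling} and \eqref{two1} give
\[
\hc_k(\mu)\leq C\hc_m(\mu)\leq C\sqrt{\log(k+1)}\,h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{marg}]
Composing test functions with $P_F$ shows that $\lambda_k(\mu)\leq\lambda_k(\mu_F)$ for every $F$. Take $F$ and $A_i$ from Theorem \ref{main}. The sets $P_FA_i$ are convex and disjoint, and $h_{\mu_F}(P_FA_i)=h_\mu(A_i)$. Now apply the lower bound in \eqref{two1} to $\mu_F$.
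\end{proof}

\section{Questions}\label{questions}

The comparison between $\hc_k$ and $\lambda_k$ is optimal in both directions. We do not know whether the other two comparisons are.

\begin{quest}
Is $\hc_k(\mu)\leq Ch_k(\mu)$ for all log-concave measures $\mu$ and all $k$?
\end{quest}

Our proof uses only the Poincar\'e inequality on each piece, and that inequality does not see the better expansion of small sets. A positive answer seems to require an analogue of Theorem \ref{kls} for sets of small measure.

\begin{quest}
Can the factor $\log(k+1)$ be removed from Corollary \ref{marg}?
\end{quest}

Unlike in Theorem \ref{main}, Gaussian measures are no obstruction here, since their first $k$ eigenvalues are attained on a marginal of dimension at most $k$.

\end{document}
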